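\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}

\title{Tur\'an systems of small codegree \\ from principal minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct Tur\'an systems of small maximum codegree by selecting principal submatrices of a square matrix.
It follows that the codegree Tur\'an density of the complete $r$-uniform hypergraph on $t$ vertices satisfies
$1-\gamma(K_t^r)=\binom{t-1}{r-1}^{-1+o(1)}$ as $t\to\infty$, uniformly in $r$.
This was known for bounded $r$.
When $t-r$ is fixed, we determine $1-\gamma(K_t^r)$ up to a factor $O(\ln r)$.
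In particular, $\gamma(K_{r+1}^r)$ tends to $1$, whereas the best earlier lower bound known to us is $1/2$.
\end{abstract}

\section{Introduction}

\subsection{Background}

Let $n\geqslant t>r\geqslant 2$ be integers.
A \textbf{Tur\'an $(n,t,r)$-system} is an $r$-uniform hypergraph on $n$ vertices in which every set of $t$ vertices contains a hyperedge.
Equivalently, its complement has no copy of the complete hypergraph $K_t^r$.
The \textbf{codegree} of a set of $r-1$ vertices is the number of hyperedges containing it.
Let $\Delta(n,t,r)$ be the least $\lambda$ for which there is a Tur\'an $(n,t,r)$-system with all codegrees at most $\lambda$, and set
\[
\tau(t,r):=\lim_{n\to\infty}\frac{\Delta(n,t,r)}{n},\qquad \gamma(K_t^r):=1-\tau(t,r).
\]
The limit exists by a theorem of Mubayi and Zhao~\cite{MZ}, and $\gamma(K_t^r)$ is the \textbf{codegree Tur\'an density} of $K_t^r$.
Determining it is the codegree version of Tur\'an's problem.

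Czygrinow and Nagle~\cite{CN} proved that $\tau(4,3)\leqslant 1/2$ and conjectured equality.
Lo and Markstr\"om~\cite{LM} showed that $\tau(t,r)\leqslant 1/(t-r+1)$ in general.
For fixed $r\geqslant3$, Lo and Zhao~\cite{LZ} found the order of magnitude of $\tau(t,r)$.
Sidorenko~\cite{Sid} obtained further upper bounds from zero-sum problems in abelian groups.
For fixed $s$ and large even $r$, his method gives $\tau(r+s,r)\leqslant 2^{-s}$.
As far as we know, there has been no upper bound on $\tau(r+s,r)$ that tends to $0$ as $r\to\infty$ with $s$ fixed.
The classical lower bound of de Caen~\cite{dC}, on the other hand, has order $r^{-s}$.

\begin{question}\label{q:main}
How does $\gamma(K_t^r)$ behave when $r$ is allowed to grow?
In particular, does $\gamma(K_{r+1}^r)$ tend to $1$?
\end{question}

Much more is known if one asks only for few hyperedges in total.
Kim and Roush~\cite{KR} and Frankl and R\"odl~\cite{FR} found Tur\'an $(n,r+s,r)$-systems of density $O(r^{-s}\ln r)$, and Pikhurko~\cite{P} removed the logarithm.
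These constructions do not bound the largest codegree.
For instance, Kim and Roush assign a residue modulo $q$ to each vertex.
They take the $r$-sets whose residues have a prescribed sum, together with all $r$-sets that miss a residue.
An $(r-1)$-set that misses two residues then has the largest possible codegree.

Uniform control of codegrees is the business of design theory, and our approach has a parallel there.
Greaves and Suda~\cite{GS} form a hypergraph from a square matrix by collecting the sets whose principal minor has a given value.
They show that it is a design by following the coefficients of the characteristic polynomial, which are sums of principal minors, as indices are deleted.
Their examples include the $3$-designs of Gunderson and Semeraro~\cite{GuS}, which are extremal for a Tur\'an problem.
We also define hyperedges through principal submatrices, and in our first construction we compare one such coefficient before and after deleting indices.
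Since we need only approximate regularity, a random matrix suffices.

\subsection{Main results and their consequences}

Our main theorem answers Question~\ref{q:main}.
It shows that de Caen's bound has the correct exponent in every range of the parameters.

\begin{theorem}\label{thm:main}
For each $\varepsilon>0$ there exists $t_0$ such that, for all $t\geqslant t_0$ and all $r\in\{2,\dots,t-1\}$,
\[
\binom{t-1}{r-1}^{-1}\leqslant 1-\gamma(K_t^r)\leqslant\binom{t-1}{r-1}^{-1+\varepsilon}.
\]
\end{theorem}

For example, $1-\gamma(K_{2r}^r)=(4+o(1))^{-r}$.
When $t-r$ is fixed, we have a more precise estimate.

\begin{theorem}[Synopsis of Corollary~\ref{cor:fixed}]\label{thm:main2}
For each positive integer $s$ there exist $c_s,C_s>0$ such that, for all $r\geqslant 2$,
\[
\frac{c_s}{r^s}\leqslant 1-\gamma(K_{r+s}^r)\leqslant\frac{C_s\ln r}{r^s}.
\]
Moreover, $\gamma(K_{r+1}^r)\geqslant 1-(4+o(1))(\ln r)/r$.
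\end{theorem}

The construction is effective for moderate $r$.
It gives $\gamma(K_{r+1}^r)>1/2$ for every $r\geqslant16$ (Example~\ref{ex:small}), so the analogue of the Czygrinow--Nagle conjecture fails in these uniformities.
It can also be made explicit (Example~\ref{ex:paley}).
We do not know whether the factor $\ln r$ in Theorem~\ref{thm:main2} is necessary.

\subsection{Organisation}

In Section~\ref{sec:matrices}, we give two conditions on a family of matrices that together yield a Tur\'an system of small codegree.
We then meet them using the characteristic polynomial and prove Theorem~\ref{thm:main2}.
In Section~\ref{sec:large}, we meet the same conditions when $r$ and $t-r$ are both large and prove Theorem~\ref{thm:main}.
Section~\ref{sec:open} contains some open problems.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, and $\Z_q$ for the integers modulo $q$.
Given a matrix $M$ of order $n$ and $X\subset[n]$, the principal submatrix indexed by $X$, taken in increasing order, is denoted by $M[X]$.
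Let $c_M(X)$ be the coefficient of $x^{|X|-2}$ in $\det(xI-M[X])$, where $c_M(X)=0$ if $|X|<2$.
For disjoint $X,Y\subset[n]$, set
\[
c_M(X,Y):=c_M(X\cup Y)-c_M(X)-c_M(Y).
\]

Let $\Omega$ be a nonempty subset of $\Z_q\times\Z_q$.
An \textbf{$\Omega$-matrix} is a square matrix $M$ over $\Z_q$ with zero diagonal such that $(M_{uv},M_{vu})\in\Omega$ whenever $u<v$.
Its principal submatrices are again $\Omega$-matrices.
If $B$ is an $\Omega$-matrix of order $r-1$ and $i\in[r]$, then a \textbf{bordering} of $B$ at $i$ is an $\Omega$-matrix $A$ of order $r$ with $A[[r]\setminus\{i\}]=B$.
Random $\Omega$-matrices and random borderings are chosen uniformly.

For a matrix $M$ of order $n$ and a set $\mathcal A$ of matrices of order $r$, let $\mathfrak H_M(\mathcal A)$ be the hypergraph on $[n]$ whose hyperedges are the $r$-sets $S$ with $M[S]\in\mathcal A$.

\subsection{Preliminaries}

Over any commutative ring, $c_M(X)$ is the sum of the $2\times2$ principal minors of $M[X]$ (see \cite[Section 1.2]{HJ}).
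We use this fact in the following form.

\begin{lemma}\label{lem:coef}
For disjoint sets $X$ and $Y$,
\[
c_M(X,Y)=\sum_{a\in X}\sum_{b\in Y}\det M[\{a,b\}].
\]
In particular, $c_M(X\setminus D,Y)=c_M(X,Y)-c_M(D,Y)$ for each $D\subset X$.
\end{lemma}

Next, we record the two known bounds that we need.

\begin{theorem}[de Caen~\cite{dC}]\label{thm:dc}
A Tur\'an $(n,t,r)$-system has at least $\frac{n-t+1}{n-r+1}\binom nr\big/\binom{t-1}{r-1}$ hyperedges.
\end{theorem}

A hypergraph with all codegrees at most $\lambda$ has at most $\frac{\lambda}{n-r+1}\binom nr$ hyperedges. Hence
\begin{equation}\label{eq:lower}
\tau(t,r)\geqslant\binom{t-1}{r-1}^{-1}.
\end{equation}

\begin{theorem}[Lo and Zhao~\cite{LZ}]\label{thm:lz}
For each fixed $r\geqslant3$, we have $\tau(t,r)=\Theta(t^{1-r}\ln t)$ as $t\to\infty$.
\end{theorem}

Lastly, we require two standard tail estimates (see \cite[Chapter 2]{JLR} and \cite{McD}).

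\begin{lemma}\label{lem:tail}
\leavevmode
\begin{enumerate}
\item Let $f$ be a function of at most $k$ independent random variables, and suppose that altering one variable changes $f$ by at most $d$.
For $u>0$, each of the events $f\geqslant\mathbb Ef+u$ and $f\leqslant\mathbb Ef-u$ has probability at most $\exp(-2u^2/(kd^2))$.
\item A binomial random variable with mean at most $\mu$ exceeds $2\mu$ with probability at most $e^{-\mu/3}$.
\end{enumerate}
\end{lemma}

\section{Tur\'an systems constructed from square matrices}\label{sec:matrices}

In this section, we reduce the problem to one about matrices of orders $r$ and $t$ (Theorem~\ref{thm:tool}).
We then solve that problem when $t-r$ is fixed.

\subsection{Hypergraphs from principal submatrices}

The following theorem underlies both of our constructions.

\begin{theorem}\label{thm:tool}
Let $t>r\geqslant2$ and let $\mathcal A$ be a set of $\Omega$-matrices of order $r$ such that
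\begin{enumerate}
\item every $\Omega$-matrix of order $t$ has a principal submatrix in $\mathcal A$, and
\item for every $\Omega$-matrix $B$ of order $r-1$ and every $i\in[r]$, a random bordering of $B$ at $i$ belongs to $\mathcal A$ with probability at most $\delta$.
\end{enumerate}
Then, for each $n\geqslant t$, there is an $\Omega$-matrix $M$ of order $n$ such that $\mathfrak H_M(\mathcal A)$ is a Tur\'an $(n,t,r)$-system with all codegrees at most $\delta n+\sqrt{rn\ln n}$.
In particular, $\tau(t,r)\leqslant\delta$.
\end{theorem}

\begin{proof}
By (1), $\mathfrak H_M(\mathcal A)$ is a Tur\'an $(n,t,r)$-system for every $\Omega$-matrix $M$ of order $n$.
Choose $M$ at random, fix an $(r-1)$-set $Y$, and condition on $M[Y]$.
For $v\notin Y$, the matrix $M[Y\cup\{v\}]$ is a random bordering of $M[Y]$ at the position that $v$ occupies in $Y\cup\{v\}$.
For distinct $v$, these borderings involve disjoint sets of unexposed pairs of entries, so they are independent.
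By (2), the codegree of $Y$ is thus a sum of fewer than $n$ independent indicator variables, each of mean at most $\delta$.
By Lemma~\ref{lem:tail}(1), it exceeds $\delta n+\sqrt{rn\ln n}$ with probability at most $n^{-2r}$.
There are at most $n^{r-1}$ choices of $Y$, so a suitable $M$ exists.
\end{proof}

The difficulty lies in (2), where $B$ is arbitrary.
A single new row and column must make membership of $\mathcal A$ unlikely, wherever they are inserted.

\subsection{Tur\'an systems from the characteristic polynomial}

We keep the Kim--Roush dichotomy between a prescribed sum and a missing residue, in the form of missing $s$-fold sums.
However, the residue of a vertex is no longer fixed in advance.
We split each $r$-set into two halves and let each half determine the residues of the other.
Sums over submatrices indexed by two parts also appear in Giraud's construction~\cite{Gi} for $K_5^4$.

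Let $\xi_1,\dots,\xi_m$ be independent uniformly random elements of $\Z_q$.
Define $p(m,s,q)$ to be the probability that some element of $\Z_q$ is not of the form $\sum_{i\in D}\xi_i$ with $D\subset[m]$ and $|D|=s$.
Note that $p(m,s,q)$ is nonincreasing in $m$.

\begin{theorem}\label{thm:charpoly}
For all integers $r\geqslant2$, $s\geqslant1$, and $q\geqslant2$,
\[
\tau(r+s,r)\leqslant\frac1q+p\left(\lfloor r/2\rfloor,s,q\right).
\]
\end{theorem}

\begin{proof}
Set $m=\lfloor r/2\rfloor$ and $\Omega=\{1\}\times\Z_q$.
For an $\Omega$-matrix $M$ and $a<b$, we have $\det M[\{a,b\}]=-M_{ba}$.
Given disjoint sets $X$ and $Y$, we say that $X$ is \textbf{complete over} $Y$ if every element of $\Z_q$ equals $c_M(D,Y)$ for some $s$-subset $D$ of $X$.
This property depends only on $M[X\cup Y]$.

Write $L=[m]$ and $R=[r]\setminus[m]$.
Let $\mathcal A$ consist of the $\Omega$-matrices $A$ of order $r$ that satisfy at least one of the following:
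\begin{enumerate}
\item[(a)] $c_A(L,R)=0$;
\item[(b)] $L$ is not complete over $R$, and $R$ is not complete over $L$.
\end{enumerate}
We check the two assumptions of Theorem~\ref{thm:tool}.

Let $M$ be an $\Omega$-matrix of order $r+s$.
Partition its indices into the first $m$ indices $X$, the next $s$ indices $C$, and the last $r-m$ indices $Y$.
If neither of $X$ and $Y$ is complete over the other, then $M[X\cup Y]$ satisfies (b).
Suppose that $X$ is complete over $Y$.
Choose an $s$-subset $D\subset X$ with $c_M(D,Y)=c_M(X\cup C,Y)$.
After $D$ is deleted, the first $m$ remaining indices are $(X\cup C)\setminus D$ and the last $r-m$ are $Y$.
By Lemma~\ref{lem:coef},
\[
c_M((X\cup C)\setminus D,Y)=c_M(X\cup C,Y)-c_M(D,Y)=0,
\]
so the resulting principal submatrix satisfies (a).
If instead $Y$ is complete over $X$, we delete an $s$-subset $D\subset Y$ with $c_M(D,X)=c_M(C\cup Y,X)$ and conclude in the same way.
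This proves assumption (1).

Now let $A$ be a random bordering of $B$ at $i$, and suppose that $i\in L$.
For $b\in R$, Lemma~\ref{lem:coef} gives
\[
c_A(\{b\},L)=c_A(\{b\},L\setminus\{i\})+\det A[\{i,b\}].
\]
The first term on the right is determined by $B$.
The second terms, for $b\in R$, are independent and uniform in $\Z_q$.
Hence the elements $c_A(\{b\},L)$ are independent and uniform.
Their sum is $c_A(L,R)$, so (a) has probability $1/q$.
Their sum over a subset $D\subset R$ is $c_A(D,L)$, so $R$ fails to be complete over $L$ with probability $p(r-m,s,q)\leqslant p(m,s,q)$.
Thus (b) has probability at most $p(m,s,q)$.
When $i\in R$, the same argument applies with $L$ and $R$ interchanged.
Therefore assumption (2) holds with $\delta=1/q+p(m,s,q)$.
\end{proof}

\begin{example}\label{ex:small}
Let $s=1$. The union bound gives $p(m,1,q)\leqslant q(1-1/q)^m$, whence
\begin{equation}\label{eq:s1}
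\gamma(K_{r+1}^r)\geqslant1-\frac1q-q\left(1-\frac1q\right)^{\lfloor r/2\rfloor}.
\end{equation}
Table~\ref{tab:small} lists some instances.
Each lower bound remains valid for all larger $r$.
\begin{table}[htb]
\centering
\begin{tabular}{c|c|c|c}
$r$ & $q$ & lower bound \eqref{eq:s1} & upper bound $1-1/r$\\
\hline
$16$ & $3$ & $0.549$ & $0.9375$\\
$40$ & $5$ & $0.742$ & $0.975$\\
$100$ & $8$ & $0.864$ & $0.99$\\
$1000$ & $50$ & $0.977$ & $0.999$
\end{tabular}
\caption{Bounds on $\gamma(K_{r+1}^r)$ from Example~\ref{ex:small}.}
\label{tab:small}
\end{table}
\end{example}

For $s\geqslant2$, we use the following estimate.

\begin{lemma}\label{lem:sums}
Let $s\geqslant2$, $k\geqslant1$, and $q\geqslant2k^{s-1}$. Then
\[
p(sk,s,q)\leqslant e^{-k/(8s)}+q\,e^{-k^s/(2q)}.
\]
\end{lemma}

\begin{proof}
Split the variables into $s$ groups of size $k$.
Let $\Sigma$ be the set of sums with one term from each of the first $s-1$ groups.
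There are $k^{s-1}$ ways to choose the terms, and two distinct choices give the same sum with probability $1/q$.
Therefore
\[
\mathbb E|\Sigma|\geqslant k^{s-1}-\frac{k^{2s-2}}{2q}\geqslant\frac34k^{s-1}.
\]
The quantity $|\Sigma|$ depends on $(s-1)k$ variables, and altering one of them changes it by at most $k^{s-2}$.
By Lemma~\ref{lem:tail}(1), $|\Sigma|<k^{s-1}/2$ with probability at most $e^{-k/(8s)}$.

Condition on the first $s-1$ groups and suppose that $|\Sigma|\geqslant k^{s-1}/2$.
An element $z\in\Z_q$ is missed only if all $k$ variables of the last group avoid $z-\Sigma$.
This has probability $(1-|\Sigma|/q)^k\leqslant e^{-k^s/(2q)}$.
Summing over $z$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:fixed}
As $r\to\infty$, we have $\tau(r+1,r)\leqslant(4+o(1))(\ln r)/r$.
For each fixed $s\geqslant1$,
\[
(s!-o(1))\frac{1}{r^s}\leqslant\tau(r+s,r)\leqslant\left(4s(2s)^s+o(1)\right)\frac{\ln r}{r^s}.
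\]
\end{corollary}

\begin{proof}
The lower bound is \eqref{eq:lower}.
For the upper bounds, we apply Theorem~\ref{thm:charpoly} with $m=\lfloor r/2\rfloor$.
If $s=1$, take $q=\lfloor m/(2\ln r)\rfloor$.
Then $1/q=(4+o(1))(\ln r)/r$ and $p(m,1,q)\leqslant qe^{-m/q}\leqslant q/r^2<1/r$.

If $s\geqslant2$, take $k=\lfloor m/s\rfloor$ and $q=\lfloor k^s/(4s\ln k)\rfloor$.
Then $1/q=(4s(2s)^s+o(1))r^{-s}\ln r$, and $q\geqslant2k^{s-1}$ for large $r$.
By Lemma~\ref{lem:sums},
\[
p(m,s,q)\leqslant e^{-k/(8s)}+qk^{-2s}=O(r^{-s}).\qedhere
\]
\end{proof}

\subsection{Explicit systems from power residues}

The random matrix behind Theorem~\ref{thm:charpoly} can be replaced by one of Paley type.

\begin{example}\label{ex:paley}
Fix $r$, $s$, and $q$, and let $\mathcal A$ and $\delta$ be as in the proof of Theorem~\ref{thm:charpoly}.
Let $n\equiv1\pmod q$ be a prime, and let $\operatorname{ind}$ denote the discrete logarithm modulo $n$, reduced modulo $q$.
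Take the $\Omega$-matrix $M$ with $\det M[\{a,b\}]=\operatorname{ind}(b-a)$ for $a<b$.
Condition (a) then says that $\prod(b-a)$ is a $q$-th power modulo $n$, where $a$ runs over the lower half of the $r$-set and $b$ over its upper half.

Let $Y$ be an $(r-1)$-set and let $J$ be one of the at most $r$ intervals into which $Y$ cuts $[n]\setminus Y$.
Let $\chi$ be a multiplicative character of order $q$, and let $e_u$, for $u\in Y$, be integers not all divisible by $q$.
Weil's bound for incomplete character sums (see \cite{MS}) gives
\[
\sum_{v\in J}\prod_{u\in Y}\chi(v-u)^{e_u}=O_{r,q}(\sqrt n\ln n).
\]
The sign of each $v-u$ is constant on $J$.
By orthogonality of characters, as $v$ runs over $J$, each bordering of $M[Y]$ at the corresponding position occurs as $M[Y\cup\{v\}]$ exactly $|J|q^{1-r}+O_{r,q}(\sqrt n\ln n)$ times.
Hence $\mathfrak H_M(\mathcal A)$ is a Tur\'an $(n,r+s,r)$-system with all codegrees at most $\delta n+O_{r,q}(\sqrt n\ln n)$.
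\end{example}

\section{Extending to unbounded $t-r$}\label{sec:large}

The construction above deletes all $t-r$ indices from one half of a set, which is wasteful when $t-r$ is comparable to $r$.
In this section, each row of the matrix instead labels the remaining indices, and we test the labels against a fixed finite Tur\'an system.
Blowing up a random finite system is a known device for the ordinary Tur\'an density (see Liu and Pikhurko~\cite{LP}).
There, one simply adds every set with a repeated label.
To keep the codegrees small, we add a set only if \emph{each} of its elements takes part in a repetition.

\subsection{Labels and collisions}

We begin with the finite system.

\begin{lemma}\label{lem:finite}
Let $r\geqslant10$ and $t\geqslant r+30$.
Set $N_0=\binom{t-31}{r-1}$, $q=tN_0$, and $\rho=2t(\ln q)/N_0$, and suppose that $\rho<1$.
Then there is a family $\mathcal F$ of $(r-1)$-subsets of $\Z_q$ such that
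\begin{enumerate}
\item every $(t-31)$-subset of $\Z_q$ contains a member of $\mathcal F$, and
\item every $(r-2)$-subset of $\Z_q$ lies in at most $2\rho q$ members of $\mathcal F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Include each $(r-1)$-subset independently with probability $\rho$.
Then (1) fails with probability at most $q^te^{-\rho N_0}=q^{-t}$.
Since $\rho q=2t^2\ln q$, Lemma~\ref{lem:tail}(2) shows that (2) fails with probability at most $q^{r-2}q^{-2t^2/3}\leqslant q^{-t}$.
The two probabilities sum to less than $1$.
\end{proof}

A \textbf{collision} of a matrix $M$ is a set $\{z,a,b\}$ of three distinct indices with $M_{za}=M_{zb}$.

\begin{lemma}\label{lem:collisions}
Let $r\geqslant10$ and $t\geqslant r+30$, and let $M$ be a matrix of order $t$.
Then either some row of $M$ has $t-31$ distinct off-diagonal entries, or some union of collisions has exactly $r$ elements.
\end{lemma}

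\begin{proof}
For $z\in[t]$, let $G_z$ be the graph on $[t]\setminus\{z\}$ in which $a$ and $b$ are adjacent if $M_{za}=M_{zb}$.
Suppose that some $G_z$ has no matching of size $16$.
Deleting the vertices of a maximal matching leaves an independent set of size at least $t-31$, which gives the first alternative.
We may therefore assume that every $G_z$ has a matching of size $16$.
Any set of at most $15$ indices misses an edge of this matching, and any set of at most $10$ indices misses two edges.

Hence we can successively choose three disjoint $5$-sets, each consisting of an index $z$ and two disjoint edges of $G_z$.
Let $W$ be their union, so that $|W|=15$.
Each of the three sets contains unions of collisions of sizes $3$ and $5$.
Thus $W$ contains unions of collisions of sizes $8=3+5$, $9=3+3+3$, and $10=5+5$.

Start with $Z=\emptyset$.
While $|Z|<r-10$, choose $z\notin W\cup Z$ and an edge of $G_z$ that misses $W$, and add this collision to $Z$.
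Such a $z$ exists because $t-15>r-10$.
Each step adds between one and three indices, so the process ends with $r-10\leqslant|Z|\leqslant r-8$.
Since $Z$ is disjoint from $W$, we obtain the required set by adding a union of collisions in $W$ of size $r-|Z|$.
\end{proof}

We can now state the main result of this section.

\begin{theorem}\label{thm:large}
Let $r\geqslant10$ and $t\geqslant r+30$, and set $N_0=\binom{t-31}{r-1}$. Then
\[
\tau(t,r)\leqslant\frac{6rt\ln(tN_0)}{N_0}.
\]
\end{theorem}

\begin{proof}
Define $q$ and $\rho$ as in Lemma~\ref{lem:finite}.
The claimed bound equals $3r\rho$, so we may assume that $\rho<1$ and take the family $\mathcal F$ from that lemma.
Set $\Omega=\Z_q\times\Z_q$.
Let $\mathcal A$ consist of the $\Omega$-matrices of order $r$ that satisfy at least one of the following:
\begin{enumerate}
\item[(a)] the $r-1$ off-diagonal entries of some row are distinct and form a member of $\mathcal F$;
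\item[(b)] every index lies in a collision.
\end{enumerate}

Let $M$ be an $\Omega$-matrix of order $t$.
If row $z$ has $t-31$ distinct off-diagonal entries, then some $r-1$ of them form a member of $\mathcal F$.
Their column indices, together with $z$, give a principal submatrix that satisfies (a).
Otherwise, Lemma~\ref{lem:collisions} provides a principal submatrix that satisfies (b).
This proves assumption (1) of Theorem~\ref{thm:tool}.

Now let $A$ be a random bordering of $B$ at $i$.
The off-diagonal entries in row $i$ and column $i$ are independent and uniform.
In particular, every row has a random off-diagonal entry.
Conditioning on the other entries of a row and using Lemma~\ref{lem:finite}(2), we see that this row witnesses (a) with probability at most $2\rho$.
Thus (a) has probability at most $2r\rho$.

If (b) holds, then $i$ lies in a collision.
This means that $A_{ia}=A_{ib}$ or $A_{ai}=A_{ab}$ for some distinct $a,b\ne i$.
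There are $3\binom{r-1}{2}$ such equations, and each holds with probability $1/q$.
Since $\rho q=2t^2\ln q$, the probability of (b) is at most $3r^2/(2q)\leqslant r\rho$.
Hence assumption (2) of Theorem~\ref{thm:tool} holds with $\delta=3r\rho$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The lower bound is \eqref{eq:lower}.
Write $N=\binom{t-1}{r-1}$ and $s=t-r$, and note that $N\geqslant t-1$.
Suppose that, for some $\varepsilon>0$, we have $\tau(t,r)>N^{-1+\varepsilon}$ along a sequence of pairs $(t,r)$ with $t\to\infty$.
After passing to a subsequence, we may assume that $r$ is constant, that $s$ is constant, or that both tend to infinity.

If $r=2$, a disjoint union of $t-1$ cliques of nearly equal size gives $\tau(t,2)\leqslant1/N$.
If $r\geqslant3$ is constant, then $N=\Theta(t^{r-1})$ and Theorem~\ref{thm:lz} gives $\tau(t,r)=O((\ln N)/N)$.
If $s$ is constant, then $N=\Theta(r^s)$ and Corollary~\ref{cor:fixed} gives the same estimate.

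Lastly, suppose that $r\to\infty$ and $s\to\infty$.
For each fixed $j$ we eventually have $N\geqslant\binom{t-1}{j}$, so $t=N^{o(1)}$.
For $r\leqslant u\leqslant t$, we have $\binom{u}{r-1}\leqslant t\binom{u-1}{r-1}$.
Hence $N_0\leqslant N\leqslant t^{30}N_0$, and Theorem~\ref{thm:large} gives
\[
\tau(t,r)\leqslant\frac{6t^{32}\ln(tN)}{N}=N^{-1+o(1)}.
\]
Each case contradicts the choice of the sequence. \qed

\section{Concluding remarks and open problems}\label{sec:open}

The upper bound in Theorem~\ref{thm:main2} has the order that Frankl and R\"odl obtained without any condition on codegrees.
In that setting the logarithm can be removed~\cite{P}.
For fixed $r\geqslant3$, however, Theorem~\ref{thm:lz} shows that bounding the codegrees does cost a logarithmic factor.

\begin{question}
Is $r\,\tau(r+1,r)$ bounded?
\end{question}

Example~\ref{ex:small} shows that the answer to the next question is at most $16$.

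\begin{question}
What is the least $r$ such that $\gamma(K_{r+1}^r)>1/2$?
\end{question}

Our hypergraphs are packings, whereas those of~\cite{GS} are designs.

\begin{question}
Is there a constant $C$ such that, for every $r\geqslant2$ and infinitely many $n$, some Tur\'an $(n,r+1,r)$-system is an $(r-1)$-$(n,r,\lambda)$ design with $\lambda\leqslant Cn(\ln r)/r$?
\end{question}

Let $H_3^r$ be the $r$-uniform hypergraph with $r+1$ vertices and three hyperedges.
Pikhurko, Yang, and Zhu~\cite{PYZ} recently proved that its Tur\'an density is $\Theta(1/r)$.
For $r=4$, the designs of~\cite{GuS} show that its codegree Tur\'an density equals its Tur\'an density.

\begin{question}
Does the codegree Tur\'an density of $H_3^r$ also have order $1/r$?
\end{question}

\end{document}
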